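# A short proof of the toric residue mirror conjecture for Calabi–Yau complete intersections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batyrev and Materov conjectured that the mixed toric residues of a nef-partition are generating functions of intersection numbers on Morrison–Plesser spaces. We give a short proof for all nef-partitions. The main difficulty in the known algebraic proofs is the evaluation of the Hessian, which we reduce to one application of Cramer's rule. We also give a short, independent proof of the formula relating mixed Hessians to mixed volumes.

## 1. Introduction

The central statement of Batyrev and Materov's paper [BM2] is its Conjecture 4.6, which is Theorem 1 below. They proved it for weighted projective spaces (Theorems 5.1 and 5.3). For products of projective spaces they computed the generating function (Theorem 6.1) and deferred its identification with the residue.

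**Known proofs.** The hypersurface case, conjectured in [BM1], was proved by Szenes and Vergne [SV1] and by Borisov [Bo2]. The general case was proved by Karu [K] and by Szenes and Vergne [SV2].

Szenes and Vergne write the residue as a sum over critical points and identify an integration cycle by tropical degeneration. Borisov's proof and Karu's extension of it are the simplest that I know. They assemble the intersection numbers into a series-valued functional and check the two properties that define the residue: it kills the logarithmic derivatives, and it sends the Hessian to the volume.

The second check is the hard one. Borisov calls it "the most delicate calculation of the entire paper". In both [Bo2, §4] and [K, §3], one splits a minor of the Hessian over the facets containing a certain face, chooses a basis adapted to each facet, replaces a row, and analyses the supports of the resulting minors. Karu also completes the Cayley fan by an extra ray, works with Jeffrey–Kirwan residues there, and then transfers the answer to the original fan.

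**What is new.** The theorems below are known, and the contribution is their proof. I keep Borisov's strategy: Steps 1 and 4 are versions of arguments in [Bo2] and [K]. The simplification is in Steps 2 and 3.

* The linear relations are proved for every Laurent monomial whose *numerator* is interior (Lemma 2).
* The Hessian is expanded by Cramer's rule about a point that is *chosen according to the coefficient being computed*. For a nonconstant coefficient, Lemma 2 then kills each term separately (Lemma 3).

So the hard check becomes an instance of the easy one. The facet analysis, the completed fan and the Jeffrey–Kirwan residues all disappear. Beyond the facts needed to state the conjecture, the proof uses only linear algebra and basic intersection theory on toric orbifolds.

Section 4 recovers Theorems 5.1, 5.3 and 6.1 of [BM2]. Section 5 proves the other conjecture of [BM2], on mixed volumes, which was first proved in [K]. The application to Yukawa couplings in [BM2, §7] is not discussed.

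## 2. The statement

For an index set $J$, let $1_J$ be its indicator vector and $x^J=\prod_{i\in J}x_i$. For an integer vector $\gamma$, write $\gamma=\gamma^+-\gamma^-$ for its decomposition into positive and negative parts.

### The nef-partition

Let $M\cong\mathbb Z^d$, and let $\Delta_1+\dots+\Delta_r$ be a nef-partition of a reflexive polytope in $M_{\mathbb R}$. The dual nef-partition consists of the polytopes
$$\nabla_j=\{\xi\in M_{\mathbb R}^*:\ \xi\ge-1\text{ on }\Delta_j,\ \ \xi\ge0\text{ on }\Delta_l\text{ for }l\ne j\}.$$
Their sum is polar to $\nabla^*=\operatorname{conv}(\Delta_1\cup\dots\cup\Delta_r)$ [Bo1].

Take distinct nonzero points $v_1,\dots,v_n\in M$ and a partition $\{1,\dots,n\}=A_1\sqcup\dots\sqcup A_r$ with $\Delta_j=\operatorname{conv}(0,\,v_i:i\in A_j)$. Let $\mathcal T$ be a coherent triangulation of $\nabla^*$ with vertices $0,v_1,\dots,v_n$, all of whose maximal simplices contain $0$. It defines a complete simplicial fan $\Sigma$ and a projective toric variety $\mathbb P$ with toric divisors $D_1,\dots,D_n$. We identify cones of $\Sigma$ with their index sets, and $\sigma$ always denotes a maximal cone.

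In $\widetilde M=M\oplus\mathbb Z^r$ put
$$u_i=(v_i,e_j)\quad(i\in A_j),\qquad u_{n+j}=(0,e_j),\qquad u(\gamma)=\sum_{i=1}^{n+r}\gamma_iu_i .$$
Grade $\widetilde M$ by the sum of the last $r$ coordinates, so that every $u_i$ has degree $1$. The convex hull of the $u_i$ is the Cayley polytope $\widetilde\Delta$. Let $C$ be the cone over it and $C^\circ$ its interior. The sets $\tilde\sigma=\sigma\cup\{n+1,\dots,n+r\}$ form the induced triangulation $\widetilde{\mathcal T}$ of $\widetilde\Delta$. Hence the normalized volume is $\operatorname{Vol}(\widetilde\Delta)=\sum_\sigma|\det v_\sigma|$.

We use the nef condition in the following form:

$$\text{for all }\sigma\text{ and }j,\text{ the }u_i\text{ with }i\in\tilde\sigma\setminus\{n+j\}\text{ lie in a proper face of }C.\tag{1}$$

Indeed, the $v_i$ with $i\in\sigma$ lie on a facet of $\nabla^*$. So some sum $\xi_1+\dots+\xi_r$ with $\xi_j\in\nabla_j$ equals $-1$ on them. The $r$ linear forms $(v,k)\mapsto\xi_j(v)+k_j$ are nonnegative on $C$. Their sum vanishes at $u_i$ for $i\in\sigma$, so each of them does. The $j$-th form cuts out the required face.

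### The residue

Let $x_1,\dots,x_{n+r}$ be variables. Put $z_i=-x_i$ for $i\le n$ and $z_i=x_i$ for $i>n$. For a linear form $\eta$ on $\widetilde M_{\mathbb R}$, define
$$L_\eta=\sum_{i=1}^{n+r}\eta(u_i)z_i,\qquad H=\sum_{|B|=d+r}\det(u_B)^2z^B,\qquad E_j=\sum_{i\in A_j}x_i .$$
Let $a_1,\dots,a_n$ be parameters and set $a_{n+j}=1$. For a polynomial $p$, let $\widehat p$ be the result of substituting $x_i=a_it^{u_i}$.

Then $F=\sum_i\widehat z_i$ is the Cayley polynomial of the $f_j=1-\sum_{i\in A_j}a_it^{v_i}$. The $\widehat L_\eta$ are its logarithmic derivatives, and $\widehat H$ is its Hessian by the Cauchy–Binet formula.

Let $\mathcal I^l$ be the span of the $t^m$ with $m\in C^\circ\cap\widetilde M$ of degree $l$. For generic $a$, the *toric residue* is the unique linear map $\operatorname{Res}:\mathcal I^{d+r}\to\mathbb C$ such that
$$\operatorname{Res}(t^m\widehat L_\eta)=0\quad\text{for all }t^m\in\mathcal I^{d+r-1}\text{ and all }\eta,\qquad \operatorname{Res}(\widehat H)=\operatorname{Vol}(\widetilde\Delta).\tag{2}$$
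This is the definition in [BM2], which goes back to [C]. For $P\in\mathbb C[x_1,\dots,x_n]$ homogeneous of degree $d$, set
$$R_P(a)=(-1)^d\operatorname{Res}\bigl(t^{u_{n+1}}\cdots t^{u_{n+r}}\widehat P\,\bigr).$$
If $P$ is homogeneous in each group of variables $A_j$, this is the mixed residue of [BM2].

The rational function $R_P$ has as a denominator the principal determinant of $F$ [CDS], whose Newton polytope is the secondary polytope [GKZ, Ch. 10]. Its *expansion at the vertex $\widetilde{\mathcal T}$* is obtained by factoring the monomial at that vertex out of the denominator and expanding the geometric series. Any heights that induce $\widetilde{\mathcal T}$ as a lower convex hull attain their minimum on the secondary polytope exactly at this vertex [GKZ, Ch. 7].

### The intersection numbers

Let $G=\operatorname{Hom}(\operatorname{Cl}(\mathbb P),\mathbb C^*)\subset(\mathbb C^*)^n$. For $b\in\mathbb Z^n$ with all $b_i\ge-1$, put
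$$X_b=\Bigl[\Bigl\{(\zeta_1,\dots,\zeta_n)\in\bigoplus_i\mathbb C^{b_i+1}:\ \{i:\zeta_i=0\}\in\Sigma\Bigr\}\Big/G\Bigr],$$
where $G$ scales $\zeta_i$ by its $i$-th character. This is the quotient construction of $\mathbb P$ with coordinates repeated or omitted. It is a compact orbifold, possibly empty. We write $D_i$ also for the first Chern class on $X_b$ of the $i$-th character.

Let $K_{\rm eff}$ be the set of lattice points of the Mori cone. It consists of the $\beta\in\mathbb Z^n$ with $\sum\beta_iv_i=0$ and $h\cdot\beta\ge0$ for every ample $\mathbb R$-divisor $\sum h_iD_i$. For such $\beta$ we have $E_j(\beta)\ge0$, since the divisors $E_j(D)$ are nef. The *Morrison–Plesser space* is $\mathbb P_\beta=X_{\max(\beta,-1)}$, and
$$I(P,\beta)=\int_{\mathbb P_\beta}P(D)\prod_{j=1}^rE_j(D)^{E_j(\beta)}\prod_{\beta_i<0}D_i^{-\beta_i-1}.$$
Integrals are orbifold integrals (see the remark at the end of Section 3), and are zero on the empty space.

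**Theorem 1.** *For every nef-partition, every $\mathcal T$ as above and every homogeneous $P$ of degree $d$, the expansion of $R_P(a)$ at the vertex $\widetilde{\mathcal T}$ is*
$$\sum_{\beta\in K_{\rm eff}}I(P,\beta)\,a^\beta .$$

## 3. Proof of Theorem 1

### Step 1. One functional for all the spaces

**Lemma 1.** *There is a linear functional $\langle\cdot\rangle$ on $\mathbb C[x_1^{\pm1},\dots,x_n^{\pm1}]$ such that $\langle p\rangle=\int_{X_b}(x^bp)(D)$ whenever $b\ge-1$ and $x^bp$ is a polynomial. It has the following properties.*

* (a) *$\langle p\cdot\sum_i\xi(v_i)x_i\rangle=0$ for all $p$ and all $\xi\in M_{\mathbb R}^*$.*
* (b) *If $\{i:\alpha_i>0\}\notin\Sigma$, then $\langle x^\alpha q\rangle=0$ for every polynomial $q$.*
* (c) *$\langle x^\sigma\rangle=1/|\det v_\sigma|$.*

*Proof.* Let $b'$ be obtained from $b$ by adding $1$ to $b_i$. Then $X_b\subset X_{b'}$ is the transverse zero locus of the last coordinate of $\zeta_i$. So $\int_{X_b}q(D)=\int_{X_{b'}}D_i\,q(D)$ for every polynomial $q$. Comparing two choices of $b$ with their maximum shows that $\langle p\rangle$ is well defined.

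Part (a) holds because $\sum\xi(v_i)D_i=0$ in $\operatorname{Cl}(\mathbb P)\otimes\mathbb R$. For (b), take $b=\max(-\alpha,-1)$, for which $X_b$ is empty. For (c), take $b=0$ and use the usual intersection formula on $\mathbb P$. ∎

Taking $b=\max(\beta,-1)$ gives
$$I(P,\beta)=\Bigl\langle P\,x^{-\beta}\prod_jE_j^{E_j(\beta)}\Bigr\rangle.\tag{3}$$
Define a linear functional $\phi$ on Laurent polynomials in all $n+r$ variables by
$$\phi(x^\gamma)=\begin{cases}\bigl\langle x_1^{\gamma_1}\cdots x_n^{\gamma_n}\prod_jE_j^{\gamma_{n+j}-1}\bigr\rangle&\text{if }\gamma_{n+1},\dots,\gamma_{n+r}\ge1,\\[2pt]0&\text{otherwise.}\end{cases}$$

### Step 2. The linear relations

**Lemma 2.** *If $\gamma\in\mathbb Z^{n+r}$ and $u(\gamma^+)\in C^\circ$, then $\phi(x^\gamma L_\eta)=0$ for every $\eta$.*

*Proof.* If $\{i\le n:\gamma_i>0\}\notin\Sigma$, then every $\phi(x^\gamma x_i)$ vanishes by Lemma 1(b). Otherwise this set lies in some $\sigma$. Since $u(\gamma^+)$ is interior, (1) forces $\gamma_{n+j}\ge1$ for all $j$. So $\phi(x^\gamma L_\eta)$ is computed by dividing by $x_{n+1}\cdots x_{n+r}$, substituting $x_{n+j}=E_j$, and applying $\langle\cdot\rangle$. The substitution turns $L_\eta$ into $-\sum_{i\le n}\eta(v_i,0)x_i$, and Lemma 1(a) applies. ∎

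### Step 3. The Hessian

For each set $J$ of $d+r-1$ indices, in any fixed order, let $\eta_J=\det(\,\cdot\,,u_J)$. For **every** index $s$ we have
$$H=\sum_J\eta_J(u_s)\,z^JL_{\eta_J}.\tag{4}$$
Indeed, the right side involves only squarefree monomials $z^B$, and the coefficient of $z^B$ is
$$\sum_{i\in B}\eta_{B\setminus i}(u_s)\,\eta_{B\setminus i}(u_i).$$
Here $\eta_{B\setminus i}(u_i)=\pm\det u_B$, so the coefficient is zero if $\det u_B=0$. Otherwise write $u_s=\sum_{i\in B}c_iu_i$. By Cramer's rule the coefficient is $\det(u_B)^2\sum c_i$, and comparing degrees gives $\sum c_i=1$.

**Lemma 3.** *We have $\phi(H)=(-1)^d\operatorname{Vol}(\widetilde\Delta)$. If $\delta\in\mathbb Z^{n+r}$ is nonzero and $u(\delta)=0$, then $\phi(x^\delta H)=0$.*

*Proof.* For $|B|=d+r$, Lemma 1(b) shows that $\phi(x^B)=0$ unless $B$ is some $\tilde\sigma$. By Lemma 1(c), the term $B=\tilde\sigma$ contributes $(-1)^d|\det v_\sigma|$ to $\phi(H)$. This proves the first claim.

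For the second, taking degrees gives $\sum\delta_i=0$. Choose $s$ with $\delta_s<0$, and use (4) with this $s$. Consider a term with $\eta_J(u_s)\ne0$. Then $s\notin J$, and $u_s+u(1_J)\in C^\circ$, because it is the sum of a basis contained in $C$. The vector $\gamma=\delta+1_J$ has $\gamma_s\le-1$, so
$$u(\gamma^+)=u(1_J)+u(\gamma^-)\ \in\ u(1_J)+u_s+C\ \subset\ C^\circ .$$
Lemma 2 gives $\phi(x^\delta z^JL_{\eta_J})=0$. So every term vanishes. ∎

### Step 4. Summing the series

Let $\sum h_iD_i$ be an ample $\mathbb R$-divisor. This means that for each $\sigma$, the linear form $\ell_\sigma$ with $\ell_\sigma(v_i)=h_i$ for $i\in\sigma$ satisfies $\ell_\sigma(v_i)<h_i$ for $i\notin\sigma$. If $\alpha\in\mathbb Z^n$ and $\{i:\alpha_i>0\}\subset\sigma$, then
$$-h\cdot\alpha=-\ell_\sigma\Bigl(\sum_i\alpha_iv_i\Bigr)+\sum_{i\notin\sigma}\bigl(h_i-\ell_\sigma(v_i)\bigr)|\alpha_i|.\tag{5}$$

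Fix such an $h$ with coordinates linearly independent over $\mathbb Q$. Give the monomial $a^\alpha$ the weight $h\cdot\alpha$. Let $\Lambda$ be the ring of series $\sum_{\alpha\in\mathbb Z^n}c_\alpha a^\alpha$ with finitely many terms below any given weight. A nonzero element has a unique lowest term and is inverted by a geometric series. So $\Lambda$ is a field containing $\mathbb C(a)$. The heights $(h,0,\dots,0)$ induce $\widetilde{\mathcal T}$, so the image of $R_P$ in $\Lambda$ is its expansion at that vertex.

For $m\in\widetilde M$ define
$$\rho(t^m)=\sum_{\gamma\in\mathbb Z^{n+r},\ u(\gamma)=m}\phi(x^\gamma)\,a^{-\gamma}.$$
This series lies in $\Lambda$. Indeed, by Lemma 1(b), each nonzero term satisfies (5) for some $\sigma$, with $\alpha=(\gamma_1,\dots,\gamma_n)$. An upper bound on its weight therefore bounds the $\gamma_i$ with $i\notin\tilde\sigma$. These determine $\gamma$, since $u_{\tilde\sigma}$ is a basis.

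Extend $\rho$ linearly over $\mathbb C(a)$. Shifting the summation index gives, for every polynomial $p$,
$$\rho(t^m\widehat p\,)=\sum_{u(\gamma)=m}\phi(x^\gamma p)\,a^{-\gamma}.\tag{6}$$
If $u(\gamma)=m\in C^\circ$, then $u(\gamma^+)=m+u(\gamma^-)\in C^\circ$. So Lemmas 2 and 3 give
$$\rho(t^m\widehat L_\eta)=0\quad(m\in C^\circ),\qquad\rho(\widehat H)=(-1)^d\operatorname{Vol}(\widetilde\Delta).$$

The conditions (2) determine the residue uniquely, so the elements appearing in them span $\mathcal I^{d+r}$ for generic $a$. Hence they span $\mathcal I^{d+r}\otimes\mathbb C(a)$ over $\mathbb C(a)$, and $\rho=(-1)^d\operatorname{Res}$ on this space. By (6) with $m=0$,
$$R_P(a)=\sum_{u(\gamma)=0}\phi(x^\gamma x_{n+1}\cdots x_{n+r}P)\,a^{-\gamma}.$$

The solutions of $u(\gamma)=0$ are the vectors $\gamma=(-\beta,E_1(\beta),\dots,E_r(\beta))$ with $\sum\beta_iv_i=0$, and then $a^{-\gamma}=a^\beta$. If the coefficient of $a^\beta$ is nonzero, Lemma 1(b) and (5) give $h\cdot\beta\ge0$ for every ample $h$, so $\beta\in K_{\rm eff}$. For $\beta\in K_{\rm eff}$, the coefficient is $I(P,\beta)$ by (3). This proves Theorem 1. ∎

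**Remark on normalization.** Taking $b=\beta^+$ in Lemma 1 shows that our numbers $I(P,\beta)$ are those used in [K], up to the sign convention for the $a_i$. They equal the integrals over the coarse variety of $\mathbb P_\beta$ unless $\{i:\beta_i<0\}$ is a singular cone. In that case the coarse integral must be divided by the multiplicity of the cone, which is the order of the generic stabilizer.

This case does not occur in the examples of [BM2], but in general the factor is necessary. Take $r=1$, the points $(-1,-1),(0,-1),(2,-1),(3,-1),(-1,1)$, $\beta=(1,-1,-1,1,0)$ and $P=x_1x_4$. The coefficient of $a^\beta$ in $R_P$ is $\langle x_2x_3\rangle=1/2$, while the coarse integral is $1$.

## 4. The two families of Batyrev and Materov

**Weighted projective spaces.** Let $n=d+1$, let the $v_i$ generate $M$, and let $\sum w_iv_i=0$ with positive integers $w_i$ of greatest common divisor $1$. By Lemma 1(a), $\langle\cdot\rangle$ kills all multiples of $x_i/w_i-x_l/w_l$. So there is a constant $\nu$ such that $\langle p\rangle=\nu\,p(w)$ for every homogeneous Laurent polynomial $p$ of degree $d$. Since $|\det(v_2,\dots,v_n)|=w_1$, Lemma 1(c) gives $\nu=1/(w_1\cdots w_n)$.

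Here $K_{\rm eff}=\mathbb Z_{\ge0}\,w$. Put $d_j=E_j(w)$, $y=a^w$ and $\mu=\prod_jd_j^{d_j}/\prod_iw_i^{w_i}$. By (3), $I(P,bw)=\nu P(w)\mu^b$. Hence
$$R_P(a)=\sum_{b\ge0}I(P,bw)\,y^b=\frac{\nu\,P(w_1,\dots,w_n)}{1-\mu y}.$$
These are Theorems 5.1 and 5.3 of [BM2].

**Products of projective spaces.** Let $\mathbb P=\prod_{l=1}^N\mathbb P^{d_l}$, with hyperplane classes $\theta_l$. Write $P(\theta)$ for the polynomial obtained by replacing each $x_i$ by the $\theta_l$ of its factor, and similarly $E_j(\theta)=\sum_ln_{lj}\theta_l$. Let $y_l$ be the product of the $a_i$ belonging to the $l$-th factor.

For $\beta$ of multidegree $(b_1,\dots,b_N)$ we have $\mathbb P_\beta=\prod_l\mathbb P^{(d_l+1)b_l+d_l}$. So $I(P,\beta)$ is the coefficient of $\prod_l\theta_l^{(d_l+1)b_l+d_l}$ in $P(\theta)\prod_{l,j}E_j(\theta)^{n_{lj}b_l}$. For small $y$, Cauchy's formula and the geometric series give
$$R_P(a)=\sum_\beta I(P,\beta)a^\beta=\frac1{(2\pi i)^N}\int_{|\theta_1|=\dots=|\theta_N|=1}\frac{P(\theta)\,d\theta_1\cdots d\theta_N}{G_1\cdots G_N},$$
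where $G_l=\theta_l^{d_l+1}-y_l\prod_jE_j(\theta)^{n_{lj}}$.

For small $y$ we also have $|G_l-\theta_l^{d_l+1}|<1$ on the closed unit polydisc. Under this condition, Rouché's principle for residues [T, Ch. 2, §8] allows the torus to be replaced by the cycle $|G_1|=\dots=|G_N|=\varepsilon$ for small $\varepsilon$. This gives Theorem 6.1 of [BM2], together with the identification with the residue that was deferred there.

## 5. Mixed Hessians and mixed volumes

This section does not use Theorem 1. Let $f_1,\dots,f_r$ be Laurent polynomials with arbitrary Newton polytopes $\Delta_1,\dots,\Delta_r$ whose sum has dimension $d$. Write the Cayley polynomial as a sum of monomials, $F=\sum_iZ_i$ with $Z_i=c_it^{u_i}$. Define $\widetilde\Delta$, $C$, $\mathcal I^l$ and $\eta_J$ as before.

Assume that $F$ is $\widetilde\Delta$-regular. The residue is then defined as in (2), using the derivatives $F_\eta=\sum_i\eta(u_i)Z_i$ and the Hessian $H_F=\sum_B\det(u_B)^2Z^B$. Let $H_F^k$ be the component of $H_F$ of multidegree $k\in\mathbb Z_{>0}^r$, where $\sum k_j=d+r$.

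Let $V_k$ be the mixed volume in which $\Delta_j$ occurs $k_j-1$ times, normalized by
$$\operatorname{vol}(\lambda_1\Delta_1+\dots+\lambda_r\Delta_r)=\sum_kV_k\prod_j\frac{\lambda_j^{k_j-1}}{(k_j-1)!}.\tag{7}$$
This is $d!$ times the Euclidean mixed volume. (Conjecture 3.8 of [BM2] prints the factor $(d+r-1)!$, but Proposition 3.9 and Remark 3.10 there show that $d!$ is meant.)

**Theorem 2.** $\operatorname{Res}(H_F^k)=V_k$.

The proof adapts the relation between cocircuit equations and chamber equations for triangulations in [DHSS].

*Proof.* Consider the function
$$g=\sum_B|\det u_B|\,\operatorname{Res}(Z^B)\,\mathbf 1_{\operatorname{cone}(u_B)},$$
where $B$ runs over the index sets of bases. We claim that $g$ is constant on $C^\circ$ away from the hyperplanes spanned by the $u_i$.

Cross one such hyperplane at a point of $C^\circ$ that lies on no other. Consider the sets $J$ such that $u_J$ is a basis of the hyperplane and $\operatorname{cone}(u_J)$ contains the crossing point. Choose the sign of each $\eta_J$ so that it is positive on the side being entered. The cones entered are those with $B=J\cup\{i\}$ and $\eta_J(u_i)>0$. The cones left are those with $B=J\cup\{i\}$ and $\eta_J(u_i)<0$. So $g$ jumps by
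$$\sum_J\sum_i\eta_J(u_i)\operatorname{Res}(Z^JZ_i)=\sum_J\operatorname{Res}(Z^JF_{\eta_J}).$$
Each $\operatorname{cone}(u_J)$ meets $C^\circ$, so $Z^J\in\mathcal I^{d+r-1}$ and the jump is zero. This proves the claim.

The integral of $g$ over $\widetilde\Delta$, with respect to normalized volume, is $\operatorname{Res}(H_F)=\operatorname{Vol}(\widetilde\Delta)$. So the constant is $1$.

Now integrate $g$ over the slice of $C$ on which the last $r$ coordinates equal a generic $\lambda\in\mathbb R_{>0}^r$. This slice is $\sum_j\lambda_j\Delta_j$. If $Z^B$ has multidegree $k$, then $\operatorname{cone}(u_B)$ meets the slice in a Minkowski sum of independent simplices of dimensions $k_j-1$. Its volume is $|\det u_B|\prod_j\lambda_j^{k_j-1}/(k_j-1)!$. Therefore
$$\operatorname{vol}\Bigl(\sum_j\lambda_j\Delta_j\Bigr)=\sum_k\operatorname{Res}(H_F^k)\prod_j\frac{\lambda_j^{k_j-1}}{(k_j-1)!}.$$
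Comparing coefficients with (7) proves the theorem. ∎
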